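# Criticality in Overcautious Traffic: Exact Exponents of Dynamic Arrest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the Nagel-Schreckenberg traffic model has a dynamical critical point in the limit $p\to1$ of overcautious driving, but its exponents have only been fitted. For $v_{\max}=2$, we prove that the transition exists and determine how it is rounded at $p<1$. The order parameter $M$ and the reduced distance $\delta$ to the transition density obey $M(M+\delta)^3\asymp(1-p)^2$, with upper and lower bounds that differ by a constant factor. The critical region therefore has width $(1-p)^{1/2}$. At the transition, the persistence time of a moving car is of order $(1-p)^{-2}$, and the time it then spends standing is of order $(1-p)^{-3/2}$. The dynamic susceptibilities, measured on matching windows, diverge at least as $(1-p)^{-1/2}$ and $(1-p)^{-3/2}$. No closure approximation is used.

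---

Many crowded systems come to rest through a local rule that forbids motion unless there is room. Kinetically constrained models of glasses isolate this mechanism, and their length and time scales diverge as the noise is switched off [1]. Traffic obeys a rule of the same kind. Whether the two forms of arrest share their critical behavior is a question about exponents, which are hard to obtain for traffic because its steady state is not known.

De Wijn, Miedema, Nienhuis and Schall [2] found numerically that the Nagel-Schreckenberg (NS) model [3] becomes critical as the braking probability $p$ tends to one. Their spatial and temporal susceptibilities grow as $(1-p)^{-\nu}$ and $(1-p)^{-\mu}$. They fitted $\mu\approx1.5$, and values of $\nu$ that rise from $0.53$ to above $0.70$ with the speed limit. Their order parameter approaches the form expected for two coexisting phases. A later rate-equation analysis attributed new jams to the diffusion of gaps, and concluded that jams condense only for $v_{\max}=2$ [4].

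Other treatments of the NS model use cluster and mean-field approximations [5] or random-walk arguments for single jams [6,7]. Nagel and Paczuski [6] also noted that newly created jams cut off the scaling of older ones. The closest rigorous work concerns a continuum slow-to-start model [8,9], for which Ferrari and Rolla proved the coexistence law and described the jams by coalescing walks [9]. In that model new jams cannot form, and the existing ones coarsen forever. The steady state of the NS model is set by the balance between coarsening and creation, which to our knowledge has not been controlled.

In this letter we control that balance for $v_{\max}=2$. We adapt the coalescing picture of Ref. [9] to an exact construction of the NS dynamics that includes jam creation. From it we derive matching upper and lower bounds on the order parameter, and then the scales of the critical region.

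Car $i$ has position $x_i$, velocity $v_i(t)=x_i(t)-x_i(t-1)$ and gap $d_i=x_{i+1}-x_i-1$ to its leader. Put $\epsilon=1-p$. For $v_{\max}=2$, the parallel NS update has three cases. A moving car with $d\ge2$ advances two sites with probability $\epsilon$, and otherwise one. A car with $d=0$ stays where it is. Every other car advances one site with probability $\epsilon$, and otherwise stays.

We take stationary distributions of $N$ cars on a ring of $L$ sites, invariant under cyclic relabeling, and let $N\to\infty$ with $N/L\to\rho$. The mean gap is bounded, so limits exist along subsequences. Each limit is a stationary state of the infinite road, invariant under relabeling, with $\langle d\rangle+1\le1/\rho$. Our results hold for every such state.

The free velocity is $v_{\rm f}=1+\epsilon$. With the order parameter of Ref. [2] and the transition density estimated by Gerwinski and Krug [10], we define

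$$
M=1-\frac{\langle v\rangle}{v_{\rm f}},\qquad \rho_{\rm tra}=\frac{\epsilon}{1+2\epsilon},\qquad \delta=\frac{\rho_{\rm tra}}{\rho}-1,\qquad \Delta=M+\delta. \tag{1}
$$

Simple coexistence means $\Delta=0$. Fix any $\sigma\in(0,1/2]$, and assume that $\sigma\le\rho_{\rm tra}/\rho\le1/\sigma$ and that $\epsilon$ is sufficiently small. The positive constants $b,c,C$ depend only on $\sigma$, and $f\asymp f'$ means $cf'\le f\le Cf'$.

Our main result is the equation of state

$$
\boxed{\,c\,\epsilon^2\le M\Delta^3\le C\,\epsilon^2\,}. \tag{2}
$$

It comes with a time scale $h_*=\epsilon^{-5/3}M^{-2/3}\asymp1/(\epsilon M\Delta)$. The persistence $Q(h)$, the probability that a car has $v>0$ at all times $0,\dots,h$, satisfies

$$
Q(h)\ge\sigma/8\quad\text{for }h\le bh_*,\qquad Q(h)\le C(h_*/h)^{1/4}\quad\text{for all }h. \tag{3}
$$

Solving Eq. (2) gives three regimes, with all entries exact up to constant factors:

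| Regime | $M$ | $\Delta$ | $h_*$ |
|---|---|---|---|
| free, $\delta\ge\epsilon^{1/2}$ | $\epsilon^2/\delta^3$ | $\delta$ | $\delta^2/\epsilon^3$ |
| critical, $\lvert\delta\rvert\le\epsilon^{1/2}$ | $\epsilon^{1/2}$ | $\epsilon^{1/2}$ | $\epsilon^{-2}$ |
| jammed, $\delta\le-\epsilon^{1/2}$ | $\lvert\delta\rvert$ | $(\epsilon^2/\lvert\delta\rvert)^{1/3}$ | $\epsilon^{-5/3}\lvert\delta\rvert^{-2/3}$ |

In particular, $M$ converges to $\max\{0,1-\rho_{\rm tra}/\rho\}$, and the largest deviation is of order exactly $\epsilon^{1/2}$.

In the critical and jammed regimes we also obtain the scales of dynamic heterogeneity. Fix $B\ge1$ and $0<k<1$, and let $D$ be the time a car spends standing on a stretch of $\lceil Bh_*\rceil$ sites. For small $\epsilon$, the long-run fractions of stretches obey

$$
\Pr(D=0)\le CB^{-1/4},\qquad \Pr\Big(0<D<\frac{k}{\epsilon\Delta}\Big)\le Ck\sqrt B,\qquad \Pr\Big(D>\frac1{k\epsilon\Delta}\Big)\le CkB. \tag{4}
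$$

On this scale, a car that stops at all typically stands for a time of order $1/(\epsilon\Delta)$, which is $\epsilon^{-3/2}$ at the transition.

We further define the susceptibilities of Ref. [2] on finite windows,

$$
\chi_4^{(n)}=\frac{\operatorname{Var}\sum_{i=1}^n v_i}{n\operatorname{Var}v},\qquad \vartheta_4^{(h)}=\frac{\operatorname{Var}\sum_{t=1}^h v(t)}{h\operatorname{Var}v}.
$$

In the same two regimes there are windows $n\asymp\epsilon h_*$ and $h\asymp h_*$ for which

$$
\Big\langle\Big|\sum_{i=1}^n(v_i-\langle v\rangle)\Big|\Big\rangle\asymp\frac1\Delta,\qquad \chi_4^{(n)}\ge\frac c\Delta,\qquad \vartheta_4^{(h)}\ge\frac c{\epsilon\Delta}. \tag{5}
$$

At the transition these scales have exponents $1/2$ and $3/2$, to be compared with the fitted $0.53$ and $1.5$.

A rough argument explains Eq. (2). A jam whose inflow falls short of its outflow by a fraction $\Delta$ reaches about $1/\Delta$ cars [6], and so holds each car for a time $1/(\epsilon\Delta)$. Since cars stand for a fraction $M$ of the time, they drive for a time $h_*\sim1/(\epsilon M\Delta)$ between jams. Meanwhile the gaps diffuse, and the constraint pushes them up by $\sqrt{\epsilon h_*}$. Equating this to the excess gap $\Delta/\epsilon$ gives $M\Delta^3\sim\epsilon^2$. The proof below does not rely on this argument.

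We begin by reorganizing the noise. Consider one car on the infinite road, and denote quantities of its leader by a superscript $+$. Let $\alpha\in(0,\epsilon)$ solve $\alpha(1+\epsilon-\epsilon\alpha)=\epsilon$, and put $q=1-\alpha$. Each car receives independent $0/1$ coins $\xi(t)$ and $\zeta(t)$, with means $\epsilon$ and $\epsilon/(1-\epsilon)$. It also receives its own copy of the integers, called *levels*, each marked independently with probability $\alpha$. The current level of the car is

$$
Y(t)=K(t)-x(t),\qquad K(t)=\sum_{0\le t'<t}\big(1+\xi(t')\big).
$$

The increase of $Y$ is the distance lost relative to free driving. The new velocity $v(t+1)$ is chosen as follows.

- (a) If $v\ge1$ and $d\ge2$, it is $1+\xi(t)$.
- (b) If $v\ge1$ and $d=1$, it is $(1-\xi(t))\zeta(t)$.
- (c) If $v=0$ and $d\ge1$, the car inspects the levels $Y$ and $Y+\xi(t)$. The new velocity is $1$ if either is marked, and $0$ otherwise.
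- (d) If $d=0$, it is $0$.

The level changes by $1+\xi(t)-v(t+1)\in\{0,1,2\}$. It rises in every step that ends with $v=0$, and is constant while the car keeps moving. A standing car has therefore never inspected any level $\ge Y$. Rule (c) thus succeeds with probability $(1-\epsilon)\alpha+\epsilon(1-q^2)=\epsilon$, and the construction is exactly the NS model.

Let $\Pi(k)$ be the lowest marked level $\ge k$. The variable $\Pi(k)-k$ is geometric, with mean $g=q/\alpha=1/\epsilon-\alpha$. Define $\hat Y=\Pi(Y)$ for a standing car and $\hat Y=Y$ for a moving one. For a standing car, $\hat Y-Y$ has the same geometric law, independently of the past motion.

Let $\mathcal E$ consist of the initial configuration, the randomness of all cars ahead, and the car's own coins $\xi$. Information travels only backward along the road, so $\mathcal E$ determines

$$
U=K-x^+,\qquad S(t)=\max_{0\le t'\le t}U(t'),\qquad R=S-U.
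$$

The car's marks are independent of $\mathcal E$. We have $d=Y-U-1$, and since $Y$ never decreases, $Y\ge S+1$ and $0\le R\le d$. Moreover $U=X+Y^+$, where $X=K-K^+$ is a symmetric random walk with steps $\xi-\xi^+$.

The level follows the first mark above $S$. To show this, call a marked level $m\ge Y(0)$ a *barrier* up to time $t$ if, at all earlier times, $Y\ge m-2$ implies $d\ge2$. We claim that up to time $t$ a standing car has $Y\le m$, and a moving car has $Y\le m+1$. There are three cases in the induction:

- From a level $\le m-3$, one step leads at most to $m-1$.
- A moving car at a level $\ge m-2$ follows rule (a) and keeps its level.
- A standing car at a level in $[m-2,m]$ follows rule (c). It either restarts at a level $\le m+1$, or finds no mark and does not pass $m$.

Any marked level at or above both $S(t)+5$ and $Y(0)$ is a barrier up to time $t$. Hence

$$
\hat Y(t)\le1+\Pi\big(\max\{S(t)+5,\,Y(0)\}\big). \tag{6}
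$$

Let $t_0$ be the first time that $S\ge Y(0)$. It is determined by $\mathcal E$, and is almost surely finite because $X$ is recurrent and $Y^+$ never decreases. By time $t_0$ the level has risen, so the car has stood at least once. Whenever it moves after that, $Y$ or $Y-1$ is marked by rule (c). Combining this with $Y\ge S+1$ and Eq. (6), we obtain

$$
\Pi(S)\le\hat Y\le\Pi(S+5)+1\qquad(t\ge t_0). \tag{7}
$$

Now start from a steady state. The probability $P_0$ of standing satisfies $P_0\le v_{\rm f}M$, because $\langle v\rangle=1-P_0+\Pr(v=2)$ and $\Pr(v=2)\le\epsilon$. Write $d+1=R-(\hat Y-Y)+(\hat Y-S)$. By Eq. (7), the last term has conditional mean between $g$ and $g+6$. For any event $\mathcal B$ determined by $\mathcal E$, it follows that as $t\to\infty$

$$
-o(1)\le\big\langle\big(d+1-R+\hat Y-Y-g\big)\mathbf 1_{\mathcal B}\big\rangle\le6+o(1). \tag{8}
$$

The event $t<t_0$ contributes only $o(1)$, since $R\le d$, the law of $d$ is stationary with finite mean, and $\hat Y-Y$ has a geometric tail. Taking $\mathcal B$ to be certain and using $\langle\hat Y-Y\rangle=gP_0$ gives

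$$
\limsup_{t\to\infty}\langle R(t)\rangle\le\frac1\rho-g(1-P_0)\le\frac\Delta\epsilon+C\equiv r, \tag{9}
$$

where we choose $C$ so that $r\ge1$.

How much can the creation of jams slow down the traffic? To prove the upper bound in Eq. (2), define positive numbers $M_0$ and $\Delta_0=M_0+\delta$ by $M_0\Delta_0^3=1000\,\epsilon^2/\sigma^3$. We will show that $M\le M_0$. For small $\epsilon$ we have $1000\epsilon^2\le M_0\le1-\sigma/2$ and $\epsilon^{2/3}\le\Delta_0\le1/\sigma$. Set

$$
v_0=v_{\rm f}(1-M_0),\qquad \theta=\frac{\sigma\epsilon\Delta_0}8,\qquad \beta^2=\frac{\theta M_0}{12\epsilon}.
$$

These choices give $\theta\le\epsilon/8$, $\theta\le\beta\le1$, $\epsilon\theta\le M_0/2$ and $(\epsilon/\beta)\ln4\le\Delta_0/4$.

Start the infinite road from any configuration with $x_i(0)\ge i/\rho$ for all $i$, and define

$$
F_i(t)=e^{\theta[v_0t-x_i(t)]},\qquad \Phi_i=\sum_{t=0}^T\langle F_i(t)\rangle .
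$$

We need three estimates. First, the geometric law gives $\langle e^{\theta[\Pi(k)-k]}\rangle=\Gamma\equiv1/(1-z)$, with $z=g(e^\theta-1)\le(1+\theta)\theta/\epsilon$. Exponentiate Eq. (6), multiply by $e^{\theta(v_0t-K)}$, and bound the maximum by a sum. This yields

$$
\big\langle F\,[1+(\Gamma-1)\mathbf 1_{v=0}]\big\rangle\le\Gamma e^{6\theta}\langle F^+e^{\theta R}\rangle+\Gamma e^\theta a_0^t\,F(0), \tag{10}
$$

where $a_0=\langle e^{\theta(v_0-1-\xi)}\rangle$ satisfies $\ln a_0\le-\theta v_{\rm f}M_0+\epsilon\theta^2/2\le-3\theta M_0/4$.

Second, since $v\ge1-\mathbf 1_{v=0}$, we have $F(t-1)\ge F(t)[1+\theta(1-v_0-\mathbf 1_{v(t)=0})]$. Summing over $t$ and using $1-v_0\ge M_0-\epsilon$, we find

$$
\sum_{t=0}^TF\,\mathbf 1_{v=0}\ge(M_0-\epsilon)\sum_{t=0}^TF-(1+1/\theta)F(0). \tag{11}
$$

Third, we bound the factor $e^{\theta R}$ in Eq. (10). Let $j\ge0$ be the rise of the leader's level in one step. Then $R$ obeys a Lindley recursion [11], and

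$$
R\to\max\{0,\,R+\xi^+-\xi-j\},\qquad F^+\to F^+e^{\theta(v_0-1-\xi^+)+\theta j}.
$$

Put $\phi(u)=\cosh\beta u-1$. Since $\phi'/\phi\ge\beta\ge\theta$ for $u>0$, we have $e^{\theta j}\phi(\max\{0,u-j\})\le\phi(u)$ for every $u$. The leader's stops can thus only lower $V=F^+\phi(R)$. Averaging over $\xi$ and $\xi^+$ gives

$$
\langle V(t+1)\rangle\le a_1\langle V(t)\rangle+(a_1-a_0)\langle F^+(t)\rangle,\qquad a_1=\max_\pm\big\langle e^{\theta(v_0-1-\xi^+)\pm\beta(\xi^+-\xi)}\big\rangle .
$$

The weight $e^{-\theta\xi^+}$ shifts the mean of $\xi^+$ to a value in $[\epsilon(1-\theta),\epsilon]$. With $e^u\le1+u+u^2$ for $\lvert u\rvert\le1$, this gives

$$
\ln(a_1/a_0)\le\epsilon\theta\beta+2\epsilon\beta^2\le\theta M_0/4 .
$$

Therefore $a_1-a_0\le\theta M_0/4\le1-a_1$. Because $V(0)=0$, summation yields $\sum_{t\le T}\langle V\rangle\le\Phi^+$, and hence $\sum_{t\le T}\langle F^+e^{\beta R}\rangle\le4\Phi^+$. By Jensen's inequality,

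$$
\sum_{t=0}^T\langle F^+e^{\theta R}\rangle\le4^{\theta/\beta}\,\Phi^+. \tag{12}
$$

Equations (10)–(12) combine into

$$
\Phi_i\le\Lambda\Phi_{i+1}+C'e^{-\theta i/\rho},\qquad \Lambda=\frac{e^{6\theta}\,4^{\theta/\beta}}{1-z(1-M_0+\epsilon)} .
$$

Primed constants may depend on $\epsilon$ and $\delta$, but not on $T$ or the initial configuration. Using $-\ln(1-u)\le u+u^2$ for $0\le u\le1/2$, and $\Delta_0\gg\epsilon$, we obtain

$$
\frac\epsilon\theta\ln\Lambda\le1-M_0+\frac{\Delta_0}2+8\epsilon<1+\delta<\frac\epsilon\rho .
$$

Thus $\Lambda e^{-\theta/\rho}<1$. The supremum of $e^{\theta i/\rho}\Phi_i$ over $i$ is finite, being at most $(T+1)e^{\theta v_0T}$. The recursion then bounds it by a constant $C''$. The same holds uniformly for densities close to $\rho$.

We transfer this bound to the ring by extending the ring periodically. For $t<N$, the position of a car depends on the noise of fewer than $N$ cars, so it has the same law as on the infinite road. With $\underline x(t)=\min_i[x_i(t)-iL/N]$, a sum over the $N$ cars gives

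$$
\big\langle e^{\theta[v_0t+\underline x(0)-\underline x(t)]}\big\rangle\le NC'' .
$$

The difference between $\underline x$ and the center of mass depends only on the gaps, so in a steady state $\langle\underline x(t)-\underline x(0)\rangle=\langle v\rangle t$. Jensen's inequality at $t=N-1$ now gives

$$
\langle v\rangle\ge v_0-\frac{\ln(NC'')}{\theta(N-1)} .
$$

Letting $N\to\infty$ proves $M\le M_0$, and with it the upper bound in Eq. (2). It also shows that $\langle v\rangle\ge\sigma/2$.

The lower bound comes from two opposing estimates of the persistence. The first says that long free runs open up the gaps. If the leader does not stop between $t$ and $t+h$, then $Y^+$ is constant there, and

$$
R(t+h)\ge\max_{t\le t'\le t+h}[X(t')-X(t+h)].
$$

By time reversal and the reflection principle, this maximum is below an integer $k\ge1$ with probability $\Pr(-k\le X(h)<k)$. That probability is at most $Ck/\sqrt{\epsilon h}$, by Fourier inversion of $[1-4\epsilon(1-\epsilon)\sin^2(u/2)]^h$. Markov's inequality and Eq. (9) then give $Q(h)\le r/k+Ck/\sqrt{\epsilon h}$. Optimizing over $k$,

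$$
Q(h)\le C\Big(\frac{r^2}{\epsilon h}\Big)^{1/4}. \tag{13}
$$

In particular, $M>0$.

The second estimate says that long free runs are common, because small delays coalesce as they pass from car to car. Let $t_y$ and $\tau_y$ be the first times that the car and its leader reach or pass site $y$. For a stretch of length $\ell\ge1/\epsilon$, their delays are

$$
Z_y=Y(t_{y+\ell})-Y(t_y),\qquad Z^+_y=Y^+(\tau_{y+\ell})-Y^+(\tau_y).
$$

We consider the sites $x^+(t_0)<y\le x^+(T)-\ell-2$, a set determined by $\mathcal E$. We write $[f]=T^{-1}\langle\sum_yf_y\rangle$ for the sum over these sites, and drop terms that vanish as $T\to\infty$.

This set differs from the set of stretches crossed by either car during $[0,T]$ by at most $d(0)+d(T)+2\min\{t_0,T\}+4$ sites. Also, each time step belongs to at most $\ell$ stretches, and the mean rise of a level per step is $v_{\rm f}M$. Invariance under relabeling therefore gives, for every bounded function $f$,

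$$
[f(Z)]=[f(Z^+)],\qquad [1]=\langle v\rangle,\qquad [Z^+]\le\ell v_{\rm f}M. \tag{14}
$$

Put $k_y=S(\tau_y)$ and $W_y=S(\tau_{y+\ell+2})-k_y+5$. The car is moving at time $t_y>\tau_y$, so Eq. (7) gives $Y(t_y)\ge\Pi(k_y)$. From time $\tau_{y+\ell+2}$ on, its gap is at least two until it reaches $y+\ell$. Hence $\Pi(k_y+W_y)$ is a barrier up to time $t_{y+\ell}$, and

$$
Z_y\le\tilde Z_y+1,\qquad \tilde Z_y\equiv\Pi(k_y+W_y)-\Pi(k_y). \tag{15}
$$

If $\tilde Z_y=0$, the car enters the stretch moving at or above the barrier and keeps its level, so $Z_y=0$. Thus $\Pr(Z_y=0\mid\mathcal E)\ge q^{W_y}$.

Since $U=X+Y^+$, we have $W_y\le Z_y^++J_y$, where

$$
J_y=5+Y^+(\tau_{y+\ell+2})-Y^+(\tau_{y+\ell})+\max_{\tau_y\le t\le\tau_{y+\ell+2}}[X(t)-X(\tau_y)].
$$

Truncate all passage times at $T$. They are stopping times for the martingale $X$, so by Doob's inequality the last term has mean square at most $8\epsilon$ times the mean length of its time interval. For the $2T$ sites ahead of $x^+(0)$, these lengths add up to at most $(\ell+2)T$. The Cauchy-Schwarz inequality gives

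$$
[J+1]\le12+2v_{\rm f}M+4\sqrt{\epsilon(\ell+2)}\le C\sqrt{\epsilon\ell}. \tag{16}
$$

Now take $0<\kappa<\alpha$ and put $\lambda=1-\kappa$. Summing over the position of the first mark at or above $k_y$, we find exactly

$$
\langle\lambda^{\tilde Z}\mid\mathcal E\rangle=q^W+\frac{\alpha}{1-q\lambda}\sum_{u=0}^{W-1}\alpha q^u\lambda^{W-u}=\lambda^W+\gamma\,(\lambda^W-q^W), \tag{17}
$$

with $\gamma=q\kappa^2/(\alpha^2\lambda-q\kappa^2)\ge\kappa^2/(2\alpha^2)$. The last term of Eq. (17) is the effect of coalescence. In a steady state it has to be compensated by the noise $J$.

Indeed, $\lambda^Z\ge\lambda^{\tilde Z}-\kappa$ by Eq. (15), and $\lambda^W\ge\lambda^{Z^+}-\kappa J$. Since $[\lambda^Z]=[\lambda^{Z^+}]$, Eq. (17) implies $\gamma[\lambda^W-q^W]\le\kappa[J+1]$. Consequently,

$$
[\lambda^Z\mathbf 1_{Z>0}]\le[\lambda^{Z^+}]-[q^W]\le\Big(\frac\kappa\gamma+\kappa\Big)[J+1]\le\frac{C\epsilon^2\sqrt{\epsilon\ell}}\kappa. \tag{18}
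$$

Small nonzero delays are therefore rare.

To use this, let $\omega=(\epsilon^2/M)^{1/3}\ge\epsilon^{2/3}$, so that $\sqrt{\epsilon h_*}=\omega/\epsilon$ and $\epsilon h_*M=1/\omega$. Take $h=\lfloor bh_*\rfloor$. Suppose first that $\omega<1$, and choose $\ell=2h+1$ and $\kappa=\alpha\omega$. Since $1\le\lambda^Z+\kappa Z$, Eqs. (14) and (18) give

$$
[\mathbf 1_{Z^+>0}]\le C(\sqrt b+b).
$$

If $Z_y^+=0$, the leader does not stop for at least $h$ steps after $\tau_y$. At most two sites share the same $\tau_y$, so

$$
2Q(h)\ge[\mathbf 1_{Z^+=0}]\ge\langle v\rangle-C(\sqrt b+b)\ge\sigma/4
$$

for a sufficiently small constant $b$.

If instead $\omega\ge1$, then $M\le\epsilon^2$. In a steady state, a car comes to a halt as often as it restarts, which happens with probability at most $\epsilon P_0$ per step. Hence $1-Q(h)\le P_0(1+\epsilon h)\le2\epsilon^2+2b$. In both cases $Q(h)\ge\sigma/8$, which is the first part of Eq. (3).

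Comparing this with Eq. (13) gives $r\ge c\,\omega/\epsilon$, that is, $\Delta+C\epsilon\ge c\,\omega$. Since $\omega\ge\epsilon^{2/3}$, the term $C\epsilon$ can be absorbed, and we obtain the lower bound in Eq. (2). We now know that $\Delta\asymp\omega$, and Eq. (13) becomes the second part of Eq. (3).

We turn to the standing time and the susceptibilities. For $\delta\le\epsilon^{1/2}$, Eq. (2) gives $\Delta\le C\epsilon^{1/2}\le CM$. Take $\ell=\lceil Bh_*\rceil$. Each standing step raises the level by one or two, and each restart by at most one, so $D\le Z\le3D$. The three bounds in Eq. (4) follow after division by $[1]\ge\sigma/2$:

- The first uses $[\mathbf 1_{Z^+=0}]\le2Q(\lfloor(\ell-1)/2\rfloor)$ and Eq. (3).
- The second uses Eq. (18) with $\kappa=\epsilon\Delta/(3k)$. This is below $\alpha$ for small $\epsilon$, and $\lambda^Z\ge1/4$ whenever $Z\le1/\kappa$.
- The third is Markov's inequality applied to Eq. (14).

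For the susceptibilities, let $h=\lfloor bh_*\rfloor$ and define the centered displacements $H_i=x_i(t+h)-x_i(t)-h\langle v\rangle$. Let $\mathcal B$ be the event that car $n$ does not stop between $t$ and $t+h$. On $\mathcal B$, this car advances by the increment of its $K$, which has mean $hv_{\rm f}$ and variance at most $\epsilon h$. Hence

$$
\langle H_n\mathbf 1_{\mathcal B}\rangle\ge\frac{\sigma hM}8-\sqrt{\epsilon h}\ge\frac{\sigma hM}{10}, \tag{19}
$$

because $\sqrt{\epsilon h}/(hM)\le C\omega^2\to0$. Also, $\operatorname{Var}v\le\langle(v-1)^2\rangle\le P_0+\epsilon\le CM$. Together these give $\vartheta_4^{(h)}\ge chM\ge c/(\epsilon\Delta)$.

The advance in Eq. (19) is passed on to the cars behind. For each $i<n$, the event $\mathcal B$ is determined by the environment $\mathcal E$ of car $i$, and $H_{i+1}-H_i=d_i(t+h)-d_i(t)$. Applying Eq. (8) at both times, with $t$ large, gives

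$$
\langle(H_{i+1}-H_i)\mathbf 1_{\mathcal B}\rangle\le r+gP_0+7\le CM/\epsilon .
$$

If $n=\lfloor c\epsilon h\rfloor$ with $c$ small enough, then $\langle H_i\mathbf 1_{\mathcal B}\rangle\ge\sigma hM/20$ for all $1\le i\le n$. Now $\sum_iH_i$ is the sum over $h$ times of the stationary quantity $\sum_i(v_i-\langle v\rangle)$. Therefore

$$
\frac{\sigma nM}{20}\le\Big\langle\Big|\sum_{i=1}^n(v_i-\langle v\rangle)\Big|\Big\rangle\le2n\langle\lvert v-1\rvert\rangle\le CnM .
$$

Since $nM\asymp1/\Delta$, this is the first part of Eq. (5). Squaring the lower bound gives $\chi_4^{(n)}\ge cnM\ge c/\Delta$, which completes the proof.

These results have limits. The bounds determine exponents, but not amplitudes or scaling functions. For the two variances in Eq. (5) we have proved only lower bounds, and only on finite windows. We have not bounded the sums over the whole system that were measured in Ref. [2]. Our results thus support $\nu=1/2$ and $\mu=3/2$ for those sums without proving it. The construction also uses the fact that a standing car regains its cruising speed in one step. It does not cover $v_{\max}\ge3$, where jams are observed to split [4].

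We have proved that the NS model with $v_{\max}=2$ has a sharp transition in the limit $p\to1$, and that a single equation of state governs the free, critical and jammed regimes. At the transition, the order parameter, the standing time and the persistence time scale with the exact powers $1/2$, $-3/2$ and $-2$ of $1-p$. At fixed $\rho/\rho_{\rm tra}>1$, the correction to the coexistence law has exponent $2/3$, and both times scale with the power $-5/3$. All these exponents arise from the balance between the coalescence of delays and their creation by diffusing gaps, and they give exact values against which kinetically constrained models of glasses can be compared.

---

[1] F. Ritort and P. Sollich, Adv. Phys. **52**, 219 (2003).

[2] A. S. de Wijn, D. M. Miedema, B. Nienhuis, and P. Schall, Phys. Rev. Lett. **109**, 228001 (2012); arXiv:1205.6486.

[3] K. Nagel and M. Schreckenberg, J. Phys. I (France) **2**, 2221 (1992).

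[4] D. M. Miedema, A. S. de Wijn, and P. Schall, Phys. Rev. E **89**, 062812 (2014); arXiv:1402.6220.

[5] A. Schadschneider, Eur. Phys. J. B **10**, 573 (1999).

[6] K. Nagel and M. Paczuski, Phys. Rev. E **51**, 2909 (1995).

[7] H. M. Bette, L. Habel, T. Emig, and M. Schreckenberg, Phys. Rev. E **95**, 012311 (2017).

[8] F. C. Cáceres, P. A. Ferrari, and E. Pechersky, J. Stat. Mech. (2007) P07008.

[9] P. A. Ferrari and L. T. Rolla, *Slow-to-start traffic model: condensation, saturation and scaling limits*, arXiv:2001.05796.

[10] M. Gerwinski and J. Krug, Phys. Rev. E **60**, 188 (1999).

[11] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952).
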